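\documentclass[onecolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}

\title{Background-Free Manifest Covariant Hamiltonian Theory of General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A DeDonder-Weyl Hamiltonian theory of General Relativity is constructed which is manifestly covariant, has an invertible Legendre transform and contains no prescribed metric or connection. The canonical coordinates are eleven scalar fields, and the Hamiltonian is an explicit algebraic function on an open set of a 55-dimensional phase-space. Every solution of the Hamilton equations defines a solution of the Einstein equation, and every solution of the Einstein equation is locally obtained in this way. The cosmological constant and source fields are included. The construction is minimal: in a regular background-free theory all the coordinates must be scalars, and at least eleven are needed to represent the Hilbert action exactly. A variant with eighteen scalars covers every oriented globally hyperbolic space-time globally.
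\end{abstract}

\maketitle

\section{Introduction}

The DeDonder-Weyl (DW) formalism \cite{donder,weyl} assigns four momenta to each field, and so gives Hamilton equations in which no time coordinate is singled out. Cremaschini and Tessarotto \cite{CT} asked for a theory of this kind for General Relativity (GR), with tensorial canonical variables, a 4-scalar Hamiltonian and a non-singular Legendre transform. Their solution uses a prescribed metric $\widehat g_{\mu\nu}$ besides the variational field $g_{\mu\nu}$. It yields the Einstein equation when the two are identified, and the momenta then vanish. The unknown geometry must therefore be supplied before the Hamiltonian can be written down.

The closest exact result is due to Castrill\'on L\'opez, Mu\~noz Masqu\'e and Rosado Mar\'{\i}a \cite{CMR}. Their DW theory is regular and equivalent to the Einstein equation, but it contains a prescribed connection. The formulations which have no prescribed field either possess primary constraints, or use non-tensorial momenta, or modify the DW Legendre transform. To our knowledge no theory has been given which is at once manifestly covariant, regular, exact and background-free.

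The purpose of this paper is to give such a theory, and to determine the smallest phase-space on which one can exist. The results are the following.

1) There is a theory with all four properties whose coordinates are eleven 4-scalars. Its Hamiltonian is given in closed form by Eq.(\ref{H}). Its solutions are solutions of the Einstein equation, with no additional branch, and locally it describes all of them.

2) Under the axioms of Section V, the use of scalars is compulsory and eleven is the least possible number. The minimal phase-space thus has dimension 55.

3) Source fields can be added. Moreover, with seven more scalars the description becomes global on every oriented globally hyperbolic space-time.

\bigskip

The paper is organized as follows. Sections II and III review earlier work and motivate the choice of variables. Section IV establishes the Lagrangian principle (THM.1), and Section V states the axioms. The canonical theory (THM.2) is obtained in Section VI and is extended to sources and global space-times in Section VII. Minimality (THM.3) is proved in Section VIII. Poisson brackets are treated in Section IX, and Sections X and XI contain the discussion and the conclusions.

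\section{Historical background}

We use the signature $(+,-,-,-)$, the curvature conventions of Ref.\cite{LL} and units in which $c=16\pi G=1$. All fields are smooth. Space-time is oriented, and covariance refers to orientation-preserving changes of the coordinates $x^\mu$. The Einstein equation reads
\begin{equation}
S^{\mu\nu}\equiv R^{\mu\nu}-\tfrac12Rg^{\mu\nu}-\Lambda g^{\mu\nu}-\tfrac12T^{\mu\nu}=0 .
\label{einstein}
\end{equation}
The Hilbert density is $-\sqrt{-g}\,(R+2\Lambda)$. A source contributes $-\frac12\sqrt{-g}\,T^{\mu\nu}\delta g_{\mu\nu}$ to its variation, so that the total variation of the action is
\begin{equation}
\int d^4x\,\sqrt{-g}\,S^{\mu\nu}\delta g_{\mu\nu}.
\label{variation}
\end{equation}
Previous covariant Hamiltonian treatments fall into four groups.

1) \emph{Metric variables without a background.} Einstein's first-order Lagrangian is regular in the DW sense \cite{horava,gaset}. However, it is not a scalar density, and its momenta are not tensors.

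2) \emph{Metric variables with a background.} Following Rosen \cite{rosen}, the tensor character is restored by subtracting a prescribed connection from the Christoffel symbols. This is the setting of Ref.\cite{CMR}.

The synchronous approach \cite{syn,CT} and its developments \cite{part1,crem23} also distinguish a background from the variational metric. In Ref.\cite{CT} the identification of the two cannot be dropped. For instance, take $\widehat g=2\,du\,dz-dx^2-dy^2$ and $g=\widehat g+f\,du^2$. Since $du$ is null, the vacuum Hamilton equations of that paper reduce to $\widehat\Box f=0$. They are solved by $f=z^2$, for which $g$ has non-zero scalar curvature.

3) \emph{Tetrads and connections.} The DW transform of the Palatini action has primary constraints \cite{kanat,vey,berra}. One can instead treat exterior derivatives, or field strengths, as the velocities \cite{nester,kaminaga}. Recently Chester and Pandey \cite{chester} obtained in this way regular Legendre maps for the teleparallel actions. In the tetrad case such maps are invertible on the torsion, but not on the full set of first derivatives. In the non-metricity case they are defined at a fixed flat connection.

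4) \emph{Scalar variables.} Regge and Teitelboim \cite{RT} express the metric through ten embedding functions. As in mimetic gravity \cite{mimetic}, the resulting equations have solutions which violate Eq.(\ref{einstein}) (see the review \cite{sheykin}). Bustamante, Debbasch and Brachet \cite{BDB} remove these solutions by using free embeddings, which need fourteen scalars, or else by means of additional boundary equations. The Lagrangian of the embedding is of second order.

\section{Physical motivations}

The first motivation comes from the particle action $\int ds$. This is homogeneous of degree one in the velocities, so that its Hamiltonian vanishes and its Legendre transform is singular. It may seem that reparametrization invariance must have the same effect in field theory. In four dimensions, however, an invariant Lagrangian density of scalar fields is homogeneous of degree four. For example, for four scalars $X^A$ with positive Jacobian,
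\begin{equation}
\mathcal L=\det(\partial_\mu X^A)\qquad\text{gives}\qquad \mathcal H=3\,(\det P^\mu_A)^{1/3}.
\end{equation}
Here the momentum $P^\mu_A$ is the cofactor matrix of $\partial_\mu X^A$, and the Legendre transform is invertible.

The second motivation is that this $\mathcal L$ is a divergence. Such terms do not affect the field equations, but they do change the momenta and can make a Lagrangian regular. This idea is developed by Krupkov\'a and Smetanov\'a \cite{KS}.

We shall therefore promote four coordinates to scalar fields, as in parametrized theories \cite{IK,CGM}, and add suitable divergences. With the ten metric components this would give fourteen scalars. To reach eleven, three components have to be fixed inside the action. In general such a step loses field equations \cite{MST}, and the lost equations appear as fictitious matter. We avoid this by arranging that the fictitious matter could only be dust moving along accelerated world-lines. Its density must then vanish. The 4-velocity of this dust is written in Clebsch form, as in Ref.\cite{paston}.

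\section{Scalar Lagrangian variational principle}

Capital indices $A,B,C=0,\dots,3$ label scalar fields, while $a,b,c=0,\dots,3$ are frame indices. The latter are split into $k=0,1$ and $i,j=2,3$. The Lagrangian coordinates are the eleven 4-scalars
\begin{equation}
\phi^I=(X^A,\,y^i_B),\qquad X^A=(\tau,\sigma,v,w),\qquad 0\le B\le i .
\end{equation}
We put $y^2_3\equiv0$. The coordinates take values in the open set
\begin{equation}
\mathcal Y=\{\,w>0,\ \ y^2_0>0,\ \ y^2_2>0,\ \ y^3_3>0\,\}\subset\mathbb R^{11}.
\end{equation}
Write $E^A_\mu=\partial_\mu X^A$ and $J=\det E$. A field $\phi$ with values in $\mathcal Y$ and with $J>0$ will be called \emph{admissible}. It defines a coframe $\vartheta^a=\vartheta^a_A\,dX^A$ and a Lorentzian metric by
\begin{equation}
\vartheta^0=d\tau+v\,d\sigma,\qquad \vartheta^1=w\,d\sigma,\qquad \vartheta^i=y^i_B\,dX^B,\qquad g[\phi]=\eta_{ab}\,\vartheta^a\otimes\vartheta^b .
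\label{coframe}
\end{equation}
Then $\mathsf e\equiv\det(\vartheta^a_A)=w\,y^2_2\,y^3_3$ and $\sqrt{-g}=J\mathsf e$. The dual frame is denoted by $\mathbf e_a$.

Define the functions $\alpha_a,\gamma_a$ on $\mathcal Y$ by $dv=w\alpha_a\vartheta^a$ and $dw=w\gamma_a\vartheta^a$. They are read off from the inverse of the matrix $\vartheta^a_A$. In particular,
\begin{equation}
\alpha_0=-\frac{y^2_0}{w\,y^2_2}\neq0 .
\label{alpha0}
\end{equation}
The generalized velocities of the $y^i_B$ are represented by the 4-scalars
\begin{equation}
V^i_{AB}=D_Ay^i_B,\qquad D_A\equiv(E^{-1})^\mu_A\,\partial_\mu,\qquad f^i_{AB}=V^i_{AB}-V^i_{BA}.
\end{equation}
The exterior derivatives $d\vartheta^a=\frac12T^a{}_{bc}\,\vartheta^b\wedge\vartheta^c$ are
\begin{eqnarray}
d\vartheta^0&=&\alpha_a\,\vartheta^a\wedge\vartheta^1,\qquad d\vartheta^1=\gamma_a\,\vartheta^a\wedge\vartheta^1,\label{d01}\\
d\vartheta^i&=&\tfrac12f^i_{AB}\,dX^A\wedge dX^B
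=F^i\,\vartheta^0\wedge\vartheta^1+U^i\,\vartheta^2\wedge\vartheta^3+(N_k)^i{}_j\,\vartheta^k\wedge\vartheta^j .
\label{d23}
\end{eqnarray}
We parametrize the two matrices $N_k$ as
\begin{equation}
N_k=\begin{pmatrix}t_k+m_k&n_k+u_k\\ n_k-u_k&t_k-m_k\end{pmatrix}.
\end{equation}
The twelve quantities $(F^i,U^i,t_k,u_k,m_k,n_k)$ are thus linear coordinates for the $f^i_{AB}$. Using the Euclidean 2-vectors $F$, $U$, $\alpha=(\alpha_2,\alpha_3)$ and $\lambda=(-2\gamma_3,2\gamma_2)$, set
\begin{eqnarray}
Q&=&\tfrac12|F-\alpha|^2+(F+\lambda)\cdot U-2t_0(t_0+2\gamma_0+u_1)+2t_1(t_1-2\alpha_0+u_0)\notag\\
&&+\,2(m_0^2+n_0^2-m_1^2-n_1^2)-2(m_0n_1-m_1n_0).
\label{Q}
\end{eqnarray}
Finally, let $s_i^{AB}$ equal $1$ if $A+B=i$ and $0$ otherwise. The Lagrangian density is
\begin{equation}
\mathcal L=J\ell,\qquad
\ell=\mathsf e\,(Q-2\Lambda)+D_A\!\left(\tau s_i^{AB}y^i_B\right)
=\mathsf e\,(Q-2\Lambda)+\tau s_i^{AB}V^i_{AB}+y^2_2+y^3_3 .
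\label{L}
\end{equation}

\bigskip

\textbf{THM.1 - Scalar Lagrangian principle for the Einstein equation}

\emph{For the density (\ref{L}) the following propositions hold:}

T1$_1$) \emph{$\mathcal L$ is a scalar density of first order. It differs from the Hilbert density of $g[\phi]$ by a divergence.}

T1$_2$) \emph{Every Lorentzian metric coincides, near any given point, with $g[\phi]$ for some admissible $\phi$.}

T1$_3$) \emph{For admissible $\phi$ and any symmetric source $T^{\mu\nu}$, the eleven Euler-Lagrange equations are equivalent to Eq.(\ref{einstein}) for $g[\phi]$. Moreover, if they hold at one point together with all their derivatives, then $S^{\mu\nu}=0$ at that point.}

\emph{Proof --} The first statement of T1$_1$ holds because $\ell$ depends only on the scalars $\phi^I$ and $V^i_{AB}$. For the second we use the teleparallel identity \cite{maluf}, according to which $-\sqrt{-g}\,R$ differs by a divergence from $\sqrt{-g}\,\mathbb T$, where
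\begin{equation}
\mathbb T=\tfrac14T^{abc}T_{abc}+\tfrac12T^{abc}T_{bac}-T_aT^a,\qquad T_b=T^a{}_{ab}.
\end{equation}
Equations (\ref{d01}) and (\ref{d23}) give, with a sum over $k$,
\begin{eqnarray*}
\tfrac14T^{abc}T_{abc}&=&\tfrac12\left[|F|^2-|U|^2+\eta^{kk}\,\mathrm{tr}(N_kN_k^T)-\alpha_0^2+|\alpha|^2+\gamma_0^2-\gamma_2^2-\gamma_3^2\right],\\
\tfrac12T^{abc}T_{bac}&=&\tfrac12\left[\eta^{kk}\,\mathrm{tr}(N_k^2)-|U|^2-\alpha_0^2+\gamma_0^2-\gamma_2^2-\gamma_3^2\right]-\alpha\cdot F,\\
-T_aT^a&=&-(\gamma_0+2t_0)^2+(\alpha_0-2t_1)^2+(U^3+\gamma_2)^2+(U^2-\gamma_3)^2 .
\end{eqnarray*}
Their sum is
\begin{equation}
\mathbb T=\tfrac12|F-\alpha|^2+\lambda\cdot U+2\eta^{kk}(m_k^2+n_k^2-t_k^2)-4\gamma_0t_0-4\alpha_0t_1 .
\end{equation}
Next, the Nieh-Yan form \cite{NY} of our coframe is proportional to the exact form
\begin{equation}
\tfrac12\sum_id\vartheta^i\wedge d\vartheta^i=\mathcal N\sqrt{-g}\,d^4x,\qquad
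\mathcal N=F\cdot U-2(t_0u_1-t_1u_0+m_0n_1-m_1n_0).
\end{equation}
Comparison with Eq.(\ref{Q}) shows that $Q=\mathbb T+\mathcal N$. The last term of $\mathcal L$ is also a divergence, since $\partial_\mu[J(E^{-1})^\mu_A]=0$. This proves T1$_1$.

To prove T1$_2$, take positively oriented normal coordinates at the given point. The inverse metric, denoted by $\langle\cdot,\cdot\rangle$, is then $\eta^{\mu\nu}+O(|x|^2)$. Put
\begin{equation}
\sigma=x^1-\tfrac12(x^0)^2+x^0x^2-x^1x^3,\qquad w=\left(-\langle d\sigma,d\sigma\rangle\right)^{-1/2}.
\end{equation}
Let $\tau$ solve the Cauchy problem
\begin{equation}
\langle d\tau,d\tau\rangle+w^2\langle d\tau,d\sigma\rangle^2=1,\qquad\tau|_{x^0=0}=0,\qquad d\tau(0)=dx^0 .
\label{HJ}
\end{equation}
This first-order problem is non-characteristic at the origin, so the method of characteristics gives a smooth local solution. Define $v=w^2\langle d\tau,d\sigma\rangle$. The forms $\vartheta^0,\vartheta^1$ of Eq.(\ref{coframe}) then satisfy
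\begin{equation}
\langle\vartheta^0,\vartheta^0\rangle=1,\qquad\langle\vartheta^0,\vartheta^1\rangle=0,\qquad\langle\vartheta^1,\vartheta^1\rangle=-1 .
\end{equation}
Differentiating Eq.(\ref{HJ}) at the origin gives $\partial_\mu\partial_0\tau(0)=0$. The other second derivatives vanish there by the initial condition. Hence
\begin{equation}
\tau=x^0+O(|x|^3),\qquad v=x^2-x^0+O(|x|^2),\qquad w=1+x^3+O(|x|^2),
\end{equation}
and $J(0)=1$. The orthogonal complement of $\vartheta^0,\vartheta^1$ is negative definite. The Gram-Schmidt procedure applied to $dv$ and then to $dw$ therefore gives an orthonormal coframe of the form (\ref{coframe}). At the origin $\vartheta^2=d\tau+dv$ and $\vartheta^3=dw$, so that $w=y^2_0=y^2_2=y^3_3=1$. Thus $\phi$ is admissible nearby.

To prove T1$_3$, note that by T1$_1$ the variation of the action is given by Eq.(\ref{variation}). So $S^{\mu\nu}=0$ implies the Euler-Lagrange equations. Conversely, suppose that these hold.

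Varying the $y^i_B$ changes $\vartheta^i$ by an arbitrary combination of $\vartheta^0,\dots,\vartheta^i$. This gives $S^{ia}=0$ for $a\le i$, and hence for all $a$ by symmetry. The variations $\delta\phi=\xi^\mu\partial_\mu\phi$ change the metric by its Lie derivative, and give $\nabla_\mu S^{\mu\nu}=0$. Consequently the covariant tensor $S$ is conserved and has the form
\begin{equation}
S=\rho\,\vartheta^0\otimes\vartheta^0+\rho'(\vartheta^0\otimes\vartheta^1+\vartheta^1\otimes\vartheta^0)+\rho''\,\vartheta^1\otimes\vartheta^1 .
\end{equation}
Use the $X^A$ as coordinates. The only non-zero covariant components are
\begin{equation}
S_{\tau\tau}=\rho,\qquad S_{\tau\sigma}=\rho v+\rho'w,\qquad S_{\sigma\sigma}=\rho v^2+2\rho'vw+\rho''w^2,
\end{equation}
while $g^{\tau\tau}=1-v^2/w^2$, $g^{\tau\sigma}=v/w^2$ and $g^{\sigma\sigma}=-1/w^2$. In the identity
\begin{equation}
\nabla_BS^B{}_A=\mathsf e^{-1}D_B\left(\mathsf e\,S^B{}_A\right)+\tfrac12S_{BC}\,D_Ag^{BC}
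\end{equation}
the first term on the right vanishes for the $v$ and $w$ components. For these components the second term equals $\rho'/w$ and $\rho''/w$ respectively. Therefore $\rho'=\rho''=0$.

Since $\vartheta^0$ has unit norm, $\nabla_{\mathbf e_0}\vartheta^0=\iota_{\mathbf e_0}d\vartheta^0=\alpha_0\vartheta^1$. The conservation law becomes
\begin{equation}
\nabla_\mu(\rho\,\mathbf e_0^\mu)\,\vartheta^0+\rho\,\alpha_0\,\vartheta^1=0,
\end{equation}
and Eq.(\ref{alpha0}) gives $\rho=0$. No integration has been performed. The argument therefore applies equally to Taylor series at a point, which proves the last statement.

\textbf{Q.E.D.}

\bigskip

Two remarks are in order.

1) All eleven fields are varied without constraints. The arrays $s_i^{AB}$ are numerical coupling constants, not space-time tensors.

2) With respect to the invariant measure $J\,d^4x$ the Lagrangian is the 4-scalar $\ell$. Adding to $\ell$ a constant, or any function of the $X^A$, changes $\mathcal L$ locally by a divergence. A gauge freedom of the type required in Refs.\cite{syn,CT} is thus present without a prescribed volume element.

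\section{Axiomatic formulation of background-free Hamiltonian systems}

We now state what is required of a theory with $N$ Lagrangian coordinates $\phi^I$.

\begin{enumerate}
\item Axiom \#1: manifest covariance without prescribed fields. The $\phi^I$ are the independent components of finitely many tensors or tensor densities. The Lagrangian $\mathcal L(\phi,\partial\phi)$ is a smooth scalar density, given by the same function in all coordinate systems. It is defined on an open set $\mathcal V\subset\mathbb R^{5N}$ which is invariant under coordinate changes. A \emph{configuration} is a local field with $(\phi,\partial\phi)\in\mathcal V$.

\item Axiom \#2: regularity. The Legendre map
\begin{equation}
(\phi^I,\partial_\mu\phi^I)\mapsto(\phi^I,\Pi^\mu_I),\qquad\Pi^\mu_I=\frac{\partial\mathcal L}{\partial(\partial_\mu\phi^I)},
\end{equation}
is a diffeomorphism of $\mathcal V$ onto an open set $\mathcal P\subset\mathbb R^{5N}$. In particular, there are no primary constraints.

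\item Axiom \#3: Hilbert action. A Lorentzian metric $g[\phi]$ is built smoothly and covariantly from $\phi$ and finitely many of its derivatives. The Lagrangian differs from the Hilbert density of $g[\phi]$ by a divergence. Every Lorentzian metric equals, near any given point, $g[\phi]$ for some configuration.

\item Axiom \#4: exactness. For every configuration and every symmetric source $T^{\mu\nu}$, if the Euler-Lagrange equations hold at a point together with all their derivatives, then Eq.(\ref{einstein}) holds at that point.
\end{enumerate}

Axiom \#4 excludes spurious solutions, including those given by formal Taylor series. The metric formulation, with $N=10$ and the covariant Hilbert density, has the properties listed in Axioms \#3 and \#4. The difficulty lies in combining them with the first two.

\section{The canonical theory of the Einstein equation}

Let $\Pi^\mu_I=(P^\mu_A,\,p_i^{\mu B})$, with $B\le i$, be the momenta conjugate to $(X^A,\,y^i_B)$. They are eleven vector densities, or equivalently eleven 3-forms. We first define the functions on phase-space which enter the Hamiltonian.

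Given $p$, consider the linear map of $4\times4$ matrices $Z^A_\mu$
\begin{equation}
(\mathcal A_pZ)_i^{AB}=\tfrac12\left(Z^A_\mu\,p_i^{\mu B}+Z^B_\mu\,p_i^{\mu A}\right),\qquad A,B\le i .
\end{equation}
Its values are pairs of symmetric matrices of sizes $3$ and $4$, which have $6+10=16$ components. Let $\Delta(p)$ be its determinant in fixed bases. Where $\Delta(p)\ne0$, let $Z$ be the rational function of $(\tau,p)$ defined by
\begin{equation}
(\mathcal A_pZ)_i^{AB}=\tau s_i^{AB},\qquad A,B\le i .
\label{Z}
\end{equation}
The phase-space is the open set
\begin{equation}
\mathcal P=\{\,(\phi,P,p):\ \phi\in\mathcal Y,\ \ \Delta(p)\neq0,\ \ \det Z>0\,\}\subset\mathbb R^{55}.
\end{equation}
On $\mathcal P$ we define
\begin{equation}
J=(\det Z)^{-1/3},\qquad E^A_\mu=JZ^A_\mu,\qquad
\pi_i^{AB}=Z^A_\mu\,p_i^{\mu B}-\tau s_i^{AB}\quad(B\le i).
\label{JEpi}
\end{equation}
By Eq.(\ref{Z}), each $\pi_i$ extends uniquely to an antisymmetric $4\times4$ matrix. Set $\bar T_i^{ab}=\mathsf e^{-1}\vartheta^a_A\vartheta^b_B\,\pi_i^{AB}$ and
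\begin{equation}
\begin{array}{lll}
\bar F_i=\bar T_i^{01},\qquad&\bar t_k=\bar T_2^{k2}+\bar T_3^{k3},\qquad&\bar m_k=\bar T_2^{k2}-\bar T_3^{k3},\\[3pt]
\bar U_i=\bar T_i^{23},&\bar u_k=\bar T_2^{k3}-\bar T_3^{k2},&\bar n_k=\bar T_2^{k3}+\bar T_3^{k2}.
\end{array}
\label{bars}
\end{equation}
Finally, define
\begin{eqnarray}
Q^*&=&(\bar U-\lambda)\cdot\bar F-\tfrac12|\bar U-\lambda-\alpha|^2
+\tfrac12\bar u_0(\bar t_1+4\alpha_0-\bar u_0)-\tfrac12\bar u_1(\bar t_0+4\gamma_0-\bar u_1)\notag\\
&&+\tfrac1{10}\left(\bar m_0^2+\bar n_0^2-\bar m_1^2-\bar n_1^2+\bar m_1\bar n_0-\bar m_0\bar n_1\right).
\label{Qstar}
\end{eqnarray}

\bigskip

\textbf{THM.2 - Background-free manifest covariant Hamiltonian theory}

\emph{Let $\mathcal V$ be the set of $(\phi,\partial\phi)$ with $\phi\in\mathcal Y$ and $\det(\partial_\mu X^A)>0$ for which the momenta of the density (\ref{L}) satisfy $\Delta(p)\neq0$. Then:}

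T2$_1$) \emph{The Legendre map is a diffeomorphism of $\mathcal V$ onto $\mathcal P$. Both sets are invariant under coordinate changes.}

T2$_2$) \emph{The Hamiltonian $\mathcal H=\Pi^\mu_I\partial_\mu\phi^I-\mathcal L$ is the scalar density}
\begin{equation}
\mathcal H=(\det Z)^{-1/3}\left[P^\mu_AZ^A_\mu+\mathsf e\,(Q^*+2\Lambda)-y^2_2-y^3_3\right].
\label{H}
\end{equation}

T2$_3$) \emph{A field $(\phi,\Pi)$ with values in $\mathcal P$ satisfies the Hamilton equations}
\begin{equation}
\partial_\mu\phi^I=\frac{\partial\mathcal H}{\partial\Pi^\mu_I},\qquad
\partial_\mu\Pi^\mu_I=-\frac{\partial\mathcal H}{\partial\phi^I}
\label{hamilton}
\end{equation}
\emph{if and only if $\phi$ is admissible, $\Pi$ is its momentum and $g[\phi]$ satisfies Eq.(\ref{einstein}) with $T^{\mu\nu}=0$.}

T2$_4$) \emph{On any compact set, an admissible field is brought into $\mathcal V$ by adding a sufficiently large constant to $\tau$. This does not change $g[\phi]$. Hence Axioms \#1-\#4 hold with $N=11$, and every vacuum solution of the Einstein equation arises locally from a solution of Eqs.(\ref{hamilton}).}

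\emph{Proof --} We begin with the Legendre transform of $Q$ in its twelve arguments. Denoting by a bar the derivative of $Q$ with respect to the corresponding argument, Eq.(\ref{Q}) gives
\begin{equation}
\begin{array}{ll}
\bar U=F+\lambda,&\bar F=F-\alpha+U,\\
\bar u_1=-2t_0,&\bar t_0=-4t_0-4\gamma_0-2u_1,\\
\bar u_0=2t_1,&\bar t_1=4t_1-4\alpha_0+2u_0,\\
\bar m_0=4m_0-2n_1,\qquad&\bar n_1=-2m_0-4n_1,\\
\bar n_0=4n_0+2m_1,&\bar m_1=2n_0-4m_1 .
\end{array}
\label{blocks}
\end{equation}
Each line is an invertible affine system. Solving them shows that the Legendre transform of $Q$ is the function $Q^*$ of Eq.(\ref{Qstar}).

Define antisymmetric matrices $\pi_i$ by $\delta(\mathsf eQ)=\frac12\pi_i^{AB}\delta f^i_{AB}$ at fixed $\phi$. Since $f^i_{AB}=T^i{}_{ab}\vartheta^a_A\vartheta^b_B$, the barred quantities of Eq.(\ref{blocks}) are related to $\pi$ by Eq.(\ref{bars}). Thus $f\mapsto\pi$ is an affine bijection, and
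\begin{equation}
\pi_i^{AB}V^i_{AB}-\mathsf eQ=\mathsf eQ^* .
\label{partial}
\end{equation}

Now let $M_i^{AB}=\partial\ell/\partial V^i_{AB}=\pi_i^{AB}+\tau s_i^{AB}$, for $B\le i$. We differentiate $\mathcal L=J\ell$, using $\delta J=J(E^{-1})^\mu_A\,\delta E^A_\mu$ and, at fixed $\partial_\mu y$, $\delta V^i_{CB}=-(E^{-1})^\mu_C\,\delta E^A_\mu\,V^i_{AB}$. With $Z=E/J$ the result is
\begin{eqnarray}
Z^A_\mu\,p_i^{\mu B}&=&M_i^{AB},\label{mom1}\\
Z^C_\mu\,P^\mu_A&=&\ell\,\delta^C_A-M_i^{CB}V^i_{AB}.\label{mom2}
\end{eqnarray}
The symmetric part of Eq.(\ref{mom1}) is Eq.(\ref{Z}), and $\det Z=J^{-3}>0$. So $\mathcal V$ is mapped into $\mathcal P$, and the notation agrees with Eq.(\ref{JEpi}).

To prove T2$_1$ we solve Eqs.(\ref{mom1}) and (\ref{mom2}) at an arbitrary point of $\mathcal P$. Equation (\ref{mom1}) holds exactly when $E$ and $\pi$ are given by Eq.(\ref{JEpi}). By Eq.(\ref{blocks}), $\pi$ determines $f$.

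The linear map $V\mapsto f$ from 28 to 12 dimensions is onto. Its kernel $\mathcal K$ consists of the arrays $K^i_{AB}$ which are symmetric for $A,B\le i$ and zero otherwise. Hence $V=V_0+K$, where $V_0$ is a fixed linear function of $f$ and $K\in\mathcal K$ remains to be found. Put
\begin{equation}
W^C_A=M_i^{CB}K^i_{AB}=Z^C_\mu\left(p_i^{\mu B}K^i_{AB}\right).
\end{equation}
Adding $K$ to $V_0$ leaves $M$ unchanged and increases $\ell$ by $\tau s_i^{AB}K^i_{AB}=\mathrm{tr}\,W$. The right side of Eq.(\ref{mom2}) therefore increases by $(\mathrm{tr}\,W)\mathbf 1-W$.

The map $K\mapsto p_i^{\mu B}K^i_{AB}$ is the transpose of $\mathcal A_p$, so it is invertible. The matrix $Z$ is invertible, and so is the map $W\mapsto(\mathrm{tr}\,W)\mathbf 1-W$ on $4\times4$ matrices. Thus Eq.(\ref{mom2}) has exactly one solution $K$. Each step depends smoothly on the point of $\mathcal P$, so the Legendre map is a diffeomorphism.

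Under a coordinate change, $\mathcal A_p$ is composed with an invertible linear map and $Z^A_\mu$ transforms as a covector density of weight $-1$. The conditions which define $\mathcal V$ and $\mathcal P$ are therefore invariant. This proves T2$_1$.

To prove T2$_2$, write $\mathcal H=P^\mu_AE^A_\mu+J(M_i^{AB}V^i_{AB}-\ell)$. The terms $\tau s_i^{AB}V^i_{AB}$ cancel, and Eq.(\ref{partial}) gives Eq.(\ref{H}). The bracket in that equation is a 4-scalar and its prefactor has weight one.

For T2$_3$, the first of Eqs.(\ref{hamilton}) is the inverse Legendre map. Since $\partial\mathcal H/\partial\phi^I=-\partial\mathcal L/\partial\phi^I$ at corresponding points, the second is then the Euler-Lagrange equation. Proposition T1$_3$ applies.

For T2$_4$, note that adding a constant to $\tau$ leaves $g$, $E$ and $\pi$ unchanged. By Eq.(\ref{mom1}), $\Delta(p)$ is a non-zero multiple of $\Delta(\pi+\tau s)$. This is a polynomial in $\tau$ with leading term $\tau^{16}\Delta(s)$, whose other coefficients are bounded on compact sets. It suffices to show that $\Delta(s)\neq0$.

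Suppose that $\mathcal A_sZ=0$ and put $\zeta_{AB}=Z^A_{3-B}$. The equations with $i=3$ say that $\zeta$ is antisymmetric. Those with $i=2$ say that
\begin{equation}
\zeta_{A,B+1}+\zeta_{B,A+1}=0,\qquad A,B\le2 .
\end{equation}
Taking $A=B$ gives $\zeta_{01}=\zeta_{12}=\zeta_{23}=0$. Taking $(A,B)=(0,1),(1,2),(0,2)$ then gives $\zeta_{02}=\zeta_{13}=\zeta_{03}=0$. So $Z=0$ and $\Delta(s)\ne0$. The remaining statements follow from THM.1 and T2$_1$-T2$_3$.

\textbf{Q.E.D.}

\bigskip

Equations (\ref{hamilton}) are tensor equations although they contain no connection: they involve only gradients of scalars and divergences of vector densities. The metric is the algebraic function on phase-space
\begin{equation}
g_{\mu\nu}(\phi,p)=(\det Z)^{-2/3}\,\eta_{ab}\,\vartheta^a_A\vartheta^b_B\,Z^A_\mu Z^B_\nu .
\label{gp}
\end{equation}
Dividing $\mathcal H$ and $\Pi^\mu_I$ by $\sqrt{-g}=J\mathsf e$ gives a 4-scalar and eleven 4-vectors.

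\section{Source fields and global space-times}

Three extensions follow from the same method.

\bigskip

\textbf{Corollary 1 to THM.2 - Non-vacuum Einstein equation}

\emph{Let $\mathcal L_F(g,\psi,\partial\psi)$ be a covariant source Lagrangian which contains no derivatives of $g$. For $\mathcal L+\mathcal L_F$, the Legendre transform with respect to $\phi$ is again a diffeomorphism of $\mathcal V$ onto $\mathcal P$. The Hamiltonian is}
\begin{equation}
\mathcal H_{tot}=\mathcal H-\mathcal L_F\left(g(\phi,p),\psi,\partial\psi\right),
\end{equation}
\emph{and its Hamilton equations are equivalent to Eq.(\ref{einstein}). If the $\psi$ are scalars whose Legendre transform at fixed $g$ is invertible, then $-\mathcal L_F$ can be replaced by their DW Hamiltonian, and the whole system is regular.}

\emph{Proof --} The metric $g[\phi]$ contains no derivatives of the $y^i_B$. Hence $\mathcal L_F$ leaves $p$ unchanged, and adds to $P$ a function of $(\phi,E,\psi,\partial\psi)$. Since $E$ is determined by $(\phi,p)$, the inversion in THM.2 goes through. In the last case, one recovers $\partial\psi$ from its momenta after $E$ has been found and before Eq.(\ref{mom2}) is used. The field equations follow from T1$_3$.

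\textbf{Q.E.D.}

\bigskip

\textbf{Corollary 2 to THM.2 - Einstein-Maxwell equations}

\emph{The Einstein-Maxwell equations have a background-free DW formulation with fifteen scalars and no primary constraints, which locally describes all their solutions.}

\emph{Proof --} Write the potential as $A_B\,dX^B$, with four scalars $A_B$. For admissible $\phi$ this is an invertible change of variables. The Maxwell density is $J$ times a quadratic form in the $D_CA_B$, whose coefficients do not depend on $\tau$. Add to it the exact form
\begin{equation}
d\left[\tau\,(d\tau\wedge d\sigma+dv\wedge dw)\wedge(A_0\,dA_1+A_2\,dA_3)\right].
\end{equation}
This adds to the Hessian in the $D_CA_B$ the term $\tau\,\omega\otimes\omega'$, where $\omega$ and $\omega'$ are constant, invertible, antisymmetric $4\times4$ matrices. On the open set where the total Hessian is invertible, the Legendre map is inverted as in Corollary 1. On compact sets, a large shift of $\tau$ brings any admissible field into this set and into $\mathcal V$.

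\textbf{Q.E.D.}

\bigskip

\textbf{Corollary 3 to THM.2 - Global version}

\emph{There is a theory with eighteen scalars which satisfies Axioms \#1-\#4, and in which every Lorentzian metric on a connected, non-compact, parallelizable 4-manifold is given by a single global configuration. This includes every oriented globally hyperbolic space-time.}

\emph{Proof --} Take the scalars $(X^A,\mathsf g_{AB},\chi^A)$, with $\mathsf g$ a Lorentzian symmetric matrix and $J>0$. Set
\begin{equation}
g=\mathsf g_{AB}\,dX^A\otimes dX^B,\qquad\mathcal L=J\left[\ell_E(\mathsf g,D\mathsf g)+D_A\chi^A\right].
\end{equation}
Here $\ell_E$ is Einstein's first-order Lagrangian, including the cosmological term, in the coordinates $X^A$. Its Hessian is constant in the velocities and non-singular (Proposition 5.1 of Ref.\cite{CMR}). Let $h_E$ be its Legendre transform.

The momentum of $\chi^A$ is $J(E^{-1})^\mu_A=(Z^{-1})^\mu_A$, which determines $E$. The momenta $p$ of $\mathsf g$ then determine $D\mathsf g$. In the analogue of Eq.(\ref{mom2}), the matrix $W^C_A=D_A\chi^C$ enters as $(\mathrm{tr}\,W)\mathbf 1-W$, so it is determined by $P$. The Legendre map is therefore invertible on the whole set $J>0$, and
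\begin{equation}
\mathcal H=(\det Z)^{-1/3}\left[P^\mu_AZ^A_\mu+h_E(\mathsf g,Zp)\right].
\end{equation}
The term in $\chi$ is a divergence, and varying $\mathsf g$ gives Eq.(\ref{einstein}) directly.

By Hirsch's theorem \cite{hirsch}, a connected, non-compact, parallelizable 4-manifold admits an immersion $X$ into $\mathbb R^4$. After a reflection we have $J>0$, and the components of any metric in the coframe $dX^A$ define $\mathsf g$. Finally, an oriented globally hyperbolic space-time is diffeomorphic to $\mathbb R\times\Sigma$ \cite{BS}. It is parallelizable because the orientable 3-manifold $\Sigma$ is.

\textbf{Q.E.D.}

\section{Minimality of the phase-space}

We now show that THM.2 cannot be improved in the type or in the number of its fields. The first proposition is a form of the classical link between general covariance and singular Lagrangians \cite{bergmann}. The second uses Gromov's notion of inverting a linear differential operator by another one \cite{gromov}, together with the familiar fact that isometries obstruct a complete gauge fixing.

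\bigskip

\textbf{THM.3 - Necessary conditions for a background-free theory}

T3$_1$) \emph{If Axioms \#1 and \#2 hold, then all the $\phi^I$ are 4-scalars.}

T3$_2$) \emph{If Axioms \#1-\#4 hold, then $N\ge11$. The least dimension of the phase-space is therefore 55, and it is attained in THM.2.}

\emph{Proof --} The Lie derivative of the fields has the form $\xi^\alpha\partial_\alpha\phi+(\partial_\beta\xi^\alpha)\,\Sigma^\beta_\alpha\phi$, with constant $N\times N$ matrices $\Sigma^\beta_\alpha$. Take $\xi^\alpha=\frac12a^\alpha(\kappa_\mu x^\mu)^2$, with $a$ and $\kappa\neq0$ constant. Its flow fixes the origin and has unit Jacobian matrix there. At the origin it leaves $\phi$ and $\mathcal L$ unchanged, and it shifts $\partial_\mu\phi$ by $\varepsilon\,\kappa_\mu\,a^\alpha\kappa_\beta\Sigma^\beta_\alpha\phi$.

This shift does not depend on $\partial\phi$. Differentiating the invariance of $\mathcal L$ with respect to $\partial\phi$ shows that the momenta are unchanged as well. By Axiom \#2 the shift must vanish. As $a$ and $\kappa$ are arbitrary, $\Sigma^\beta_\alpha\phi=0$ for all $\phi$ in an open set. Hence $\Sigma^\beta_\alpha=0$, which proves T3$_1$.

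To prove T3$_2$, use Axiom \#3 to choose a configuration $\phi_0$ with $g[\phi_0]=\eta$ on a ball. Let $\mathcal D$ be the linearization of $\phi\mapsto g[\phi]$ at $\phi_0$. It is a $10\times N$ matrix of differential operators. By Eq.(\ref{variation}), the Euler-Lagrange equations at $\phi_0$ are $\mathcal D^\dagger S=0$, where $\dagger$ denotes the formal adjoint. Here $S$ is arbitrary because the source is. We proceed in three steps.

\emph{Step 1: $\mathcal D$ has a non-zero kernel.} Covariance gives $\mathcal D(\partial_\mu\phi_0)=\partial_\mu\eta=0$. The scalars $\phi_0$ cannot all be constant on an open set, since $g[\phi_0]$ would then be invariant under dilations. After shrinking the ball, some $\chi_0=\partial_\mu\phi_0$ is therefore nowhere zero, and $\mathcal D\chi_0=0$.

\emph{Step 2: $\mathcal D$ has a right inverse on some open set.} Fix a point $x$. Let $\mathcal J$ be the space of linear functionals of $S$ which involve finitely many Taylor coefficients at $x$. The algebraic dual of $\mathcal J$ is the space of formal Taylor series, each of which comes from a smooth field by Borel's lemma. Let $\mathcal J_0\subset\mathcal J$ be spanned by the derivatives of all orders of $\mathcal D^\dagger S$ at $x$. By Axiom \#4, every series annihilated by $\mathcal J_0$ has $S^{\mu\nu}(x)=0$. By linear duality, the ten functionals $S^{\mu\nu}(x)$ belong to $\mathcal J_0$. They are thus combinations of the derivatives of $\mathcal D^\dagger S$ up to some finite order $q(x)$.

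For each $q$, consider the matrix which expresses these derivatives, up to order $q$, through the Taylor coefficients of $S$. Consider also the matrix obtained by appending the ten rows $S^{\mu\nu}(x)$. Both are smooth in $x$, so their ranks are locally constant on an open dense set. By Baire's theorem some point $x_1$ lies in all these sets.

For $q=q(x_1)$ the two ranks are equal and constant near $x_1$. The coefficients of the above combinations can then be chosen smooth near $x_1$. They define a differential operator $\mathcal M^\dagger$ with $\mathcal M^\dagger\mathcal D^\dagger=1$. Taking adjoints gives $\mathcal D\mathcal M=1$ near $x_1$.

\emph{Step 3: counting.} The operator $\mathcal B=1-\mathcal M\mathcal D$ satisfies
\begin{equation}
\mathcal D\mathcal B=0,\qquad\mathcal B\mathcal M=0,\qquad\mathcal B^2=\mathcal B,\qquad\mathcal B\chi_0=\chi_0 .
\end{equation}
So some entry $\mathcal B^I_K$ is a non-zero scalar differential operator. Choose a point $x_2$ where its principal symbol does not vanish. The recursion for a non-characteristic Cauchy problem shows that this entry maps formal series at $x_2$ onto formal series. Given any series $\zeta$, there is therefore a series $\chi_1$ with $(\mathcal B\chi_1)^I=\zeta$.

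For any ten series $h$, the series $\chi=\mathcal Mh+\mathcal B\chi_1$ now satisfies $\mathcal D\chi=h$ and $(\mathcal B\chi)^I=\zeta$. Hence the operator $\chi\mapsto(\mathcal D\chi,(\mathcal B\chi)^I)$, of some finite order $d$, maps $N$ formal series onto eleven. Counting Taylor coefficients gives, for every $q$,
\begin{equation}
N\binom{q+d+4}{4}\ \ge\ 11\binom{q+4}{4}.
\end{equation}
Letting $q\to\infty$ gives $N\ge11$.

\textbf{Q.E.D.}

\bigskip

In particular, no background-free scalar density of first order is regular on the 50-dimensional phase-space of the metric. Admitting a linear connection among the fields does not help. The argument for T3$_1$, with a cubic $\xi^\alpha$, shifts the derivatives of the connection by a non-zero amount and leaves the momenta unchanged.

\section{Local Poisson brackets}

Since $\mathcal P$ is open, the local brackets of Ref.\cite{CT} apply directly, with no Dirac reduction. For functions on $\mathcal P$ set
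\begin{equation}
[A,B]_\mu=\frac{\partial A}{\partial\phi^I}\frac{\partial B}{\partial\Pi^\mu_I}-\frac{\partial A}{\partial\Pi^\mu_I}\frac{\partial B}{\partial\phi^I}.
\end{equation}
The bracket of two tensor densities is a tensor density with one more covariant index. The fundamental brackets are
\begin{equation}
[\phi^I,\Pi^\nu_K]_\mu=\delta^I_K\delta^\nu_\mu,\qquad[\phi^I,\phi^K]_\mu=0,\qquad[\Pi^\nu_I,\Pi^\rho_K]_\mu=0 .
\end{equation}
As $[\Pi^\nu_I,\mathcal H]_\mu=-\delta^\nu_\mu\,\partial\mathcal H/\partial\phi^I$, Eqs.(\ref{hamilton}) become
\begin{equation}
\partial_\mu\phi^I=[\phi^I,\mathcal H]_\mu,\qquad\partial_\mu\Pi^\mu_I=\tfrac14[\Pi^\mu_I,\mathcal H]_\mu .
\end{equation}
By THM.2, this is a bracket form of the Einstein equation which involves no prescribed field.

\section{Discussion and physical implications}

The first difference from Ref.\cite{CT} concerns the role of the momenta. There the Einstein equation is found on the subset of zero momentum. Here it holds along every solution of the Hamilton equations, and the momenta $p$ never vanish. Indeed, by Eq.(\ref{gp}) they are needed to define the metric.

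The second difference concerns the background. By T3$_1$, a prescribed field in Refs.\cite{CT,CMR} is unavoidable once the metric is chosen as the coordinate of a regular, manifestly covariant theory. It is removed here by changing the coordinates.

Regularity in the DW sense does not remove the gauge freedom. The theory remains invariant under diffeomorphisms, and different fields $\phi$ may give the same metric. A $3+1$ decomposition will therefore still produce constraints. The physical content is that of GR.

Two limitations should be stated. First, the eleven-field representation is proved only locally, because solutions of Eq.(\ref{HJ}) may develop caustics and $J$ may vanish. Corollary 3 is global but uses eighteen fields, and we have not determined the least number for a global theory. Second, the bound of THM.3 refers to the stated axioms. It does not cover actions other than the Hilbert action, or parametrizations which reach only a restricted class of metrics.

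\section{Conclusions}

Manifest covariance, an invertible DW Legendre transform, exact equivalence with the Einstein equation and the absence of prescribed fields are compatible. They are realized together by the Hamiltonian (\ref{H}), in which the gravitational field is described by eleven scalars and eleven vector densities. Within the axioms adopted, no other type of field and no smaller number of fields can do so. The theory admits sources and a cosmological constant, and it has a global version for oriented globally hyperbolic space-times.

\end{document}
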